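\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\title{Groups with large representations have asymptotically good codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borello and Willems found, in every characteristic, a sequence of metacyclic groups whose group algebras contain asymptotically good codes. We prove that good codes exist for every finite group $G$ in which the noncommutative blocks of defect zero with simple modules of dimension at least a constant times $\log|G|$ fill a positive proportion of the group algebra. Over fields with at most four elements we need a mild extra assumption. The threshold $\log|G|$ is best possible.
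\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F=\F_q$ is a finite field of characteristic $p$ and $G$ is a nontrivial finite group. A {\it $G$-code} is a left ideal of $\F G$, regarded as a linear code of length $|G|$. A sequence of codes of growing length is {\it asymptotically good} if its rates and relative minimum distances are bounded away from zero. Whether cyclic groups admit such a sequence is an old open question.

For some nonabelian groups the answer is known. Bazzi and Mitter \cite{BM} obtained good binary dihedral codes. Borello and Willems \cite{BW} showed that group codes are asymptotically good in any characteristic, using groups $C_\ell\rtimes C_p$ for suitable primes $\ell$. Fan and Lin \cite{FL} treated dihedral groups over all finite fields, and Borello, Moree and Sol\'e \cite{BMS} treated further metacyclic groups under the Generalized Riemann Hypothesis. In all four papers the group has a cyclic subgroup of bounded index, whose order satisfies an arithmetic condition. Other good transitive codes come from Galois towers of function fields (Stichtenoth \cite{St}) and from Ramanujan graphs (Kaufman and Lubotzky \cite{KL}). There the group is supplied by the construction. We know of no earlier criterion which applies to a group of arbitrary structure, and we prove one here. Logarithms are to the base $2$ unless a base is shown.

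\begin{thm*}
There are absolute constants $\delta,\Lambda>0$ with the following property. Let $\F_q$ and $G$ be arbitrary, except that $p$ divides $|G|$ if $q\le4$. Let $A$ be the sum of the noncommutative blocks of defect zero of $\F_qG$ whose simple module has dimension at least $\Lambda\log|G|$. Then $A$ contains a $G$-code of dimension at least $\frac18\dim A$ and minimum distance greater than $\delta|G|$.
\end{thm*}

The full statement, Theorem \ref{main}, gives higher rates and also covers many groups of order prime to $q$ when $q\le 4$. It has the following consequences.
\begin{itemize}
\item For $q\geq5$ there is $\eta>0$ such that the groups of order prime to $q$ with at most $\eta|G|/(\log|G|)^2$ conjugacy classes {\it all} have good codes.
\item Over every finite field the simple groups $\PSL_2(\ell)$ have good codes, and so do the Heisenberg groups over a fixed prime field of characteristic different from $p$. The latter are nilpotent of class two and have bounded exponent.
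\end{itemize}
In Section \ref{log} we show that the Theorem becomes false if $\Lambda\log|G|$ is replaced by any function of smaller order. We also show that the logarithm is not needed for groups with a cyclic subgroup of bounded index. This removes the conditions on multiplicative orders from the goodness results of \cite{BM,BW,FL}.

As in \cite{BM,BW}, we choose a left ideal at random and apply the union bound. Those papers count the words of small weight through the two-sided ideals they generate. In a block of $n\times n$ matrices this ideal can be $n$ times as large as the left ideal generated by the word, so the resulting distance tends to zero as $n$ grows. Our main step is a count in terms of the left ideal (Lemma \ref{count}). It rests on the fact that the sum of a left and a right ideal, which need not have any symmetry, is almost determined by few random coordinates (Lemma \ref{sum}).

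\section{The structure of ideals in blocks of defect zero}\label{structure}

Put $N=|G|$. A block of $\F G$ has {\it defect zero} if it is a simple algebra. We fix such blocks $B_i$ and write
$$A=\bigoplus_i B_i,\qquad B_i\cong\Mat_{n_i}(L_i),\qquad t_i=[L_i:\F],\qquad d_i=n_it_i.$$
The simple module $L_i^{n_i}$ of $B_i$ is a projective $\F G$-module of dimension $d_i$. The block corresponds to $t_i$ Galois conjugate irreducible complex characters of degree $n_i$, and the characters $\chi$ arising from blocks of defect zero are exactly those with $p\nmid N/\chi(1)$ (see \cite{Na}). If $p\nmid N$, then all blocks have defect zero.

A left ideal in $B_i$ consists of the matrices with all rows in a given subspace of $L_i^{n_i}$, its {\it row space}. A right ideal is described in the same way by its {\it column space}. Dimensions of row and column spaces are taken over $L_i$, and dimensions of subspaces of $\F G$ over $\F$. The {\it type} of $c\in A$ is the tuple $r=(r_i)$ of the ranks of its components $c_i\in B_i$. Thus
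$$\dim \F Gc=\dim c\F G=|r|,\qquad\text{where } |r|:=\sum_i d_ir_i .$$

The first lemma uses the standard argument for the uniqueness of a maximal destabilizing subobject.

\begin{lem}\label{average}
Let $Y,Z$ be subspaces of $L_i^{n_i}$. For a uniformly random $g\in G$ we have $\E\dim(Y\cap gZ)\le\dim Y\dim Z/n_i$.
\end{lem}

\begin{proof}
Fix $Z$ and put $f(Y)=\E\dim(Y\cap gZ)-\dim Y\dim Z/n_i$. Then
$$f(Y+Y')+f(Y\cap Y')\geq f(Y)+f(Y'),$$
so the sum of all subspaces maximizing $f$ also maximizes $f$. This sum is $G$-invariant, because $f(hY)=f(Y)$ for $h\in G$. Hence it is $0$ or $L_i^{n_i}$, and $f$ vanishes on both.
\end{proof}

We write $c(g)$ for the coefficient of $g$ in $c\in\F G$. For a sequence $S=(x_1,\dots,x_s)$ in $G$ let $\pi_S(c)=(c(x_1),\dots,c(x_s))$. If the $x_j$ are independent and uniform, and $V$ is a subspace of $\F G$, we put
$$\nu_s(V)=\E\dim(V\cap\ker\pi_S).$$
The next proof uses translates of an information set, as in \cite[Lemma 2.2]{BM}.

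\begin{lem}\label{oneside}
If $X$ is a left or right ideal of $\F G$, then $\nu_s(X)\le(\dim X)^2/s$.
\end{lem}

\begin{proof}
Let $X$ be a left ideal of dimension $x>0$; the other case is symmetric. If $\Sigma$ is an information set of $X$, then so is every $g\Sigma$. Hence the support of a subspace $Y\le X$ meets every $g\Sigma$ in at least $\dim Y$ points. Averaging over $g$, the support has at least $N\dim Y/x$ elements. So vanishing at one more random coordinate lowers $\dim Y$ by one with probability at least $\dim Y/x$. Therefore $\nu_s(X)\le x(1-1/x)^s\le x^2/s$.
\end{proof}

\begin{lem}\label{sum}
Let $m,D$ be positive integers. Let $I\subseteq A$ be a left ideal and $J\subseteq A$ a right ideal, both of dimension at most $D$. For $s=4m^5D$ we have $\nu_s(I+J)\le4D/m$.
\end{lem}

\begin{proof}
Let $B$ be the sum of the $B_i$ with $\dim(J\cap B_i)>\dim B_i/m^2$, so that $\dim B\le m^2D$. Let $J'$ be the part of $J$ in the other blocks and put $I'=I+B$. Since $I+J\subseteq I'+J'$, it suffices to bound $\nu_s(I'+J')$.

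We choose $g_1,\dots,g_m\in G$ successively and put $J_j=g_1J'+\dots+g_jJ'$ and $J_0=0$. The column space of $J_{j-1}$ in $B_i$ has dimension at most $n_i/m$. By Lemma \ref{average} we can therefore choose $g_j$ with $\dim(J_{j-1}\cap g_jJ')\le\dim J'/m$. Then
$$\dim J_m\geq(m-1)\dim J'\geq m\dim J'-D.$$
The left ideal $I'$ and the right ideal $X=B\oplus J_m$ have dimension at most $2m^2D$. Lemma \ref{oneside} gives $\nu_s(I')\le D/m$ and $\nu_s(X)\le D/m$.

Put $\psi(V)=\E\dim\pi_S(V)=\dim V-\nu_s(V)$. This function is invariant under left translation, and $I'+g_jJ'=g_j(I'+J')$. Taking dimensions modulo $\pi_S(I')$, we get
$$\psi(I'+J_m)-\psi(I')\le\sum_{j=1}^m\big(\psi(I'+g_jJ')-\psi(I')\big)=m\big(\psi(I'+J')-\psi(I')\big).$$
The left side is at least
$$\psi(X)-\dim I'\geq(\dim B+\dim J_m-D/m)-(\dim B+D)\geq m\dim J'-3D.$$
Hence $\psi(I'+J')\geq\psi(I')+\dim J'-3D/m$, and so
$$\nu_s(I'+J')\le\dim I'+\dim J'-\psi(I'+J')\le\nu_s(I')+3D/m\le4D/m.\qedhere$$
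\end{proof}

\section{Words of small weight}\label{words}

\begin{lem}\label{select}
For every $\eps>0$ there is $\delta_0(\eps)>0$, independent of $\F$ and $G$, with the following property. Let $D$ be a positive integer and let $W\subseteq A$ be a set of words of weight at most $\delta_0(\eps)N$. For each $c\in W$ let $T_c\subseteq A$ be the sum of a left and a right ideal, both of dimension at most $D$.
\begin{itemize}
\item[a)] There are a sequence $S$ and a subset $W'\subseteq W$ such that $\#W\le2q^{\eps D}\#W'$, the map $\pi_S$ is constant on $W'$, and $\dim(T_c\cap\ker\pi_S)\le\eps D$ for all $c\in W'$.
\item[b)] If all $T_c$ are equal and contain $W$, then $\#W\le2q^{2\eps D}$.
\end{itemize}
\end{lem}

\begin{proof}
a) Let $m=\lceil16/\eps\rceil$ and let $h$ be the binary entropy function. Choose $0<\delta_0\le1/8$ with $4m^5(h(4\delta_0)+4\delta_0)\le\eps$, and let $S$ be random of length $s=4m^5D$. For $c\in W$, each of the events
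$$\dim(T_c\cap\ker\pi_S)>\eps D,\qquad\wt(\pi_S(c))>4\delta_0s$$
has probability at most $1/4$, by Lemma \ref{sum} and Markov's inequality. So for some $S$ at least half of $W$ avoids both. On these words $\pi_S$ takes at most $2^{h(4\delta_0)s}q^{4\delta_0s}\le q^{\eps D}$ values. Let $W'$ be a largest fibre.

b) Here $W'$ lies in one coset of $T_c\cap\ker\pi_S$.
\end{proof}

We need the following form of B\'ezout's inequality. The degree of an affine algebraic set over $\bar\F$ is the sum of the degrees of its irreducible components.

\begin{lem}[Heintz and Schnorr {\cite[Proposition 2.3]{HS}}]\label{bezout}
If $X'$ is cut out of an affine algebraic set $X$ by any number of polynomials of degree at most $d$, where $d\ge1$, then $\deg X'\le d^{\dim X}\deg X$.
\end{lem}

Taking the polynomials $x_j^q-x_j$, we see that $X$ has at most $q^{\dim X}\deg X$ points with coordinates in $\F$.

Let $0<\kappa<1$ and let $w\geq2$ be an integer. We say that $A$ is {\it $(\kappa,w)$-admissible} if at least one of the following holds.
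\begin{itemize}
\item[(A)] $q^\kappa\geq4$.
\item[(B)] There is $e\in\F G$ of weight at most $w$ whose component $e_i$ in $B_i$ has rank $m_i$ with $n_i/w\le m_i\le\kappa n_i$, for every $i$.
\end{itemize}
Given an integer $u$ and a type $r$, we call an index $i$ with $r_i>0$ {\it thin} if $n_i\geq ur_i$, and {\it thick} otherwise. We put $|r|'=\sum_{i\text{ thin}}d_ir_i$.

\begin{lem}\label{count}
Given $\kappa$, $w$ and $\eps>0$, there are $u\geq1/\eps$, $D_0$ and $\delta>0$, depending only on these three numbers, such that the following holds. If $A$ is $(\kappa,w)$-admissible and $|r|\geq D_0$, then $A$ contains at most $q^{\kappa|r|'+5\eps|r|}$ words of type $r$ and weight at most $\delta N$.
\end{lem}

\begin{proof}
Choose integers $M\geq1$ with $(1-1/w)^M\le\eps$ and $u\geq\log(M+1)/\eps$. Put
$$\eps'=\frac{\eps}{(M+1)(u+1)},\qquad\delta=\frac{\delta_0(\eps')}{w},\qquad D_0=\frac{M+1}{\eps}.$$
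Let $W$ be the set of words in question and write $D=|r|$ and $D'=|r|'$. The sum $B$ of the thick blocks has dimension at most $uD$. We shall apply Lemma \ref{select} with $\eps'$ and $(u+1)D$ in place of $\eps$ and $D$.

\smallskip
{\it Case {\rm(A)}.} Take $T_c=(B+\F Gc)+c\F G$. We obtain $S$, of length $s$ say, and $W'$ such that $\#W\le2q^{\eps D}\#W'$, the map $\pi_S$ is constant on $W'$, and
\begin{equation}\label{kernel}
\dim(T_c\cap\ker\pi_S)\le\eps D\qquad\text{for all }c\in W'.
\end{equation}
For $c\in W'$ let $c'$ be the sum of its thin components. Two words of $W'$ with the same $c'$ differ by an element of $B\cap\ker\pi_S$. By \eqref{kernel}, each $c'$ thus comes from at most $q^{\eps D}$ words. It remains to count the $c'$.

Consider the map
$$\Phi:\prod_{i\text{ thin}}\big(\Mat_{n_i\times r_i}(L_i)\times\Mat_{r_i\times n_i}(L_i)\big)\longrightarrow A,\qquad\Phi(U,V)=\sum_iU_iV_i.$$
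We identify its domain with $\F^{2D'}$. Its coordinates are then quadratic polynomials over $\F$. Let $\bar\pi:\F G\to\F^s/\pi_S(B)$ be induced by $\pi_S$. All the $c'$ have the same image $v$ under $\bar\pi$. The equations $\bar\pi\Phi=v$ define an algebraic set $X\subseteq\bar\F^{2D'}$, and $\deg X\le4^{D'}$ by Lemma \ref{bezout}.

Each $c'$ equals $\Phi(U,V)$ for an $\F$-rational point $(U,V)$ of $X$. The differential of $\Phi$ at this point is
$$(\dot U,\dot V)\mapsto\sum_i(\dot U_iV_i+U_i\dot V_i).$$
Its image is $\F Gc'+c'\F G$, which has dimension $\sum_{i\text{ thin}}t_i(2n_ir_i-r_i^2)$. So its kernel has dimension $\sum_{i\text{ thin}}t_ir_i^2\le D'/u\le\eps D$. If $y$ lies in the image and $\bar\pi(y)=0$, then $y-b\in T_c\cap\ker\pi_S$ for some $b\in B$. Such a $y$ lies in the projection of $T_c\cap\ker\pi_S$ to the thin blocks, which has dimension at most $\eps D$ by \eqref{kernel}. Hence the Jacobian of $\bar\pi\Phi$ at $(U,V)$ has a kernel of dimension at most $2\eps D$.

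It follows that every irreducible component of $X$ through $(U,V)$ has dimension at most $2\eps D$. By Lemma \ref{bezout}, the union of all components of dimension at most $2\eps D$ has at most $4^{D'}q^{2\eps D}$ rational points. Altogether
$$\#W\le2q^{4\eps D}4^{D'}\le q^{\kappa D'+5\eps D}.$$

\smallskip
{\it Case {\rm(B)}.} For each $c\in W$ we choose words $y_1,\dots,y_M$ of the form $cge$ with $g\in G$, and we put $y_{M+1}=c$. All of them have weight at most $w\delta N$. They define right ideals
$$J_0=B,\qquad J_j=J_{j-1}+y_j\F G,\qquad J_{M+1}=B+c\F G.$$

The choice is made as follows. Suppose that $J_{j-1}$ is given, where $j\le M$. For thin $i$ let $Z_i$ be its column space in $B_i$, and let $a_i$ be the codimension of $Z_i$ in the column space of $c_i$. The subspace $Y_i=\{v\mid c_iv\in Z_i\}$ has codimension $a_i$ in $L_i^{n_i}$. If $E_i$ is the column space of $e_i$, then adjoining $cge$ raises $\dim Z_i$ by $m_i-\dim(Y_i\cap gE_i)$. By Lemma \ref{average}, the mean of this number over $g$ is at least $a_im_i/n_i\geq a_i/w$. We choose $g$ so that $\sum_id_ia_i$ is multiplied by at most $1-1/w$.

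For thin $i$ let $\rho_{ij}$ be the increase of $\dim Z_i$ from $J_{j-1}$ to $J_j$. Then
$$\sum_{j=1}^{M+1}\rho_{ij}=r_i,\qquad\sum_{i\text{ thin}}d_i\rho_{i,M+1}\le(1-1/w)^MD\le\eps D.$$
Since $n_i\geq u$ for thin $i$, there are at most $\prod_{i\text{ thin}}(M+1)^{r_i}\le q^{\eps D}$ such arrays $(\rho_{ij})$. We fix one and count the sequences $y_1,\dots,y_{M+1}$ term by term.

Suppose that $y_1,\dots,y_{j-1}$ are known. For thin $i$ fix an idempotent $P_i\in B_i$ whose column space is that of $J_{j-1}$. The matrix $(1-P_i)(y_j)_i$ has rank $\rho_{ij}$. For $j\le M$ its rows lie in the row space of $e_i$, so there are at most $(\#L_i)^{m_i\rho_{ij}}\le q^{\kappa d_i\rho_{ij}}$ possibilities for its row space. For $j=M+1$ there are at most $q^{d_i\rho_{ij}}$. Once chosen, these row spaces define a left ideal $I_j$ of dimension at most $D$, and $y_j\in I_j+J_{j-1}$. By Lemma \ref{select} b), this leaves at most $2q^{2\eps D/(M+1)}$ possibilities for $y_j$. Multiplying all counts, we obtain
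$$\#W\le q^{\eps D}\cdot q^{\kappa D'}\cdot q^{\eps D}\cdot2^{M+1}q^{2\eps D}\le q^{\kappa D'+5\eps D}.\qedhere$$
\end{proof}

\section{Asymptotically good group codes}\label{good}

Given integers $0\le k_i\le n_i$, choose independently in each $B_i$ a left ideal $C_i$ whose row space is a uniformly random subspace of dimension $k_i$. The $G$-code $C=\bigoplus_iC_i$ has dimension $\sum_i\frac{k_i}{n_i}\dim B_i$. A word $c\in A$ of type $r$ does not lie in $C$ if some $r_i>k_i$. Otherwise
\begin{equation}\label{prob}
\Pr(c\in C)=\prod_i\prod_{j=0}^{r_i-1}\frac{q^{t_ik_i}-q^{t_ij}}{q^{t_in_i}-q^{t_ij}}\le\prod_iq^{-t_ir_i(n_i-k_i)}.
\end{equation}

\begin{thm}\label{main}
Let $0<\kappa<1$, $w\geq2$ and $0<R<1-\kappa$. There are $\delta,\Lambda>0$, depending only on $\kappa$, $w$ and $R$, with the following property. Suppose that $A$ is $(\kappa,w)$-admissible and that $n_i\geq2$ and $d_i\geq\Lambda\log N$ for all $i$. Put $k_i=\min\{\lceil Rn_i\rceil,n_i-1\}$. Then the random code $C$ has minimum distance greater than $\delta N$ with probability at least $1-1/N$.
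\end{thm}

\begin{proof}
Put $\gamma=(1-\kappa-R)/2$. Let $u,D_0,\delta$ be given by Lemma \ref{count} for $\eps=\gamma/10$, and let $\Lambda=\max\{D_0,8/\gamma\}$. For every $i$ we have
$$n_i-k_i\geq\max\{1,(1-R)n_i-1\}\geq(1-R)n_i/2\geq\gamma n_i.$$
If $i$ is thin for a type $r$, then $n_i\geq u\geq1/\gamma$, and so $n_i-k_i\geq(\kappa+\gamma)n_i$. By \eqref{prob}, a word of type $r$ lies in $C$ with probability at most $q^{-\kappa|r|'-\gamma|r|}$.

Every nonzero type satisfies $|r|\geq D_0$. By Lemma \ref{count}, the probability that $C$ contains a nonzero word of weight at most $\delta N$ is therefore at most
$$\sum_{r\neq0}q^{-\gamma|r|/2}\le\prod_i\big(1-q^{-\gamma d_i/2}\big)^{-1}-1\le(1-N^{-4})^{-N}-1\le\frac1N.\qedhere$$
\end{proof}

\begin{rmk}\label{modular}{\rm
Suppose that $p^a$ divides $N$, where $a\geq1$, and let $e$ be the sum of the elements of a subgroup $K$ of order $p^a$. Projective $\F G$-modules are free over $\F K$, so $e_i$ has rank $n_i/p^a$. Hence every $A$ is $(p^{-a},p^a)$-admissible, and Theorem \ref{main} applies for all $R<1-p^{-a}$.}
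\end{rmk}

\begin{proof}[Proof of the Theorem in the introduction]
Take $\kappa=\log_54$, $w=3$ and $R=1/8<1-\kappa$. If $q\geq5$, then (A) holds. If $q\le4$, then $p\le3$, and (B) holds by Remark \ref{modular} with $a=1$. Finally $k_i\geq n_i/8$ for all $i$.
\end{proof}

\begin{cor}\label{classes}
Fix $q$ and $R>0$. In each of the two cases below there are $\eta,\delta>0$ such that every group $G$ of order $N$ prime to $q$ with at most $\eta N/(\log N)^2$ conjugacy classes has a $G$-code of rate at least $R$ and relative distance greater than $\delta$.
\begin{itemize}
\item[a)] $q\geq5$ and $R<1-\log_q4$.
\item[b)] $q$ is arbitrary, $R<1-1/k$ for a fixed integer $k\geq2$, and $G$ is required to have a subgroup $K$ of order $k$ whose nontrivial elements each have at least $1/\eta$ conjugates in $G$.
\end{itemize}
\end{cor}

\begin{proof}
a) Let $\kappa=\log_q4$ and $R<R'<1-\kappa$. Take $\delta,\Lambda$ from Theorem \ref{main} for $R'$, and enlarge $\Lambda$ so that $\Lambda\geq2$ and $1-1/\Lambda\geq R'$. The characters of degree less than $\Lambda\log N$ contribute at most $\eta\Lambda^2N$ to $\sum_\chi\chi(1)^2=N$. The remaining blocks contain a code of relative distance greater than $\delta$ and rate at least $R'(1-\eta\Lambda^2)$. This exceeds $R$ for small $\eta$.

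b) Choose $0<\theta<1/(2k)$ with $R<1-1/k-\theta$. Put $\kappa=1/k+\theta$, $w=2k$ and $e=\sum_{x\in K}x$. In the block of $\chi$ the rank of $e$ is $\frac1k\sum_{x\in K}\chi(x)$. For $1\neq x\in K$ we have $\sum_\chi|\chi(x)|^2=|C_G(x)|\le\eta N$. So the characters with $|\chi(x)|>\theta\chi(1)$ for some such $x$ contribute at most $k\eta N/\theta^2$ to $\sum_\chi\chi(1)^2$. After discarding their blocks, (B) holds and we conclude as in a).
\end{proof}

\begin{cor}\label{examples}
Over every finite field, each of the following sequences of groups has asymptotically good codes.
\begin{itemize}
\item[a)] The groups $\PSL_2(\ell)$, where $\ell$ runs over all sufficiently large primes.
\item[b)] The Heisenberg groups of order $\ell^{2a+1}$ over $\F_\ell$, where $\ell\neq p$ is a fixed prime and $a\to\infty$. Here every rate below $1-1/\ell$ can be reached.
\end{itemize}
\end{cor}

\begin{proof}
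a) The order $N=\ell(\ell^2-1)/2$ is divisible by $6$, so the Theorem applies for all $q$. There are $\ell/4+O(1)$ irreducible characters of each of the degrees $\ell-1$ and $\ell+1$. The corresponding quotients $N/\chi(1)$ are $\ell(\ell+1)/2$ and $\ell(\ell-1)/2$. For $\ell\neq p$, one of them is prime to $p$. Hence $\dim A\geq(1/2-o(1))N$.

b) The nonlinear characters have degree $\ell^a$ and vanish outside the centre, and their blocks have total dimension $(1-1/\ell)N$. For fixed $j\le a$ there is a subgroup of order $\ell^j$ which meets the centre trivially. The sum of its elements has rank $n_i/\ell^j$ in each of these blocks. Apply Theorem \ref{main} with $\kappa=\ell^{-j}$ and $w=\ell^j$, where $j$ is large.
\end{proof}

\section{The role of the logarithm}\label{log}

Fix a prime $\ell\neq p$. For $n\geq2$ prime to $\ell$, let $b$ be the order of $\ell$ modulo $n$. Let $H_n$ be the semidirect product of the additive group of $\F_{\ell^{2b}}$ with the multiplicative subgroup of order $n$. Then $\ell^{2b}\geq n^2$ and $\log|H_n|=O(n)$. The following result is in the spirit of Berman's theorem \cite{Be} that cyclic codes whose lengths involve only finitely many primes, all different from $p$, are asymptotically bad.

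\begin{thm}\label{bad}
Let $G_n=H_n\times C_\ell^{a_n}$ with $a_n/n\to\infty$. In every sequence of $G_n$-codes of rate at least $R>0$, the relative distance tends to zero.
\end{thm}

\begin{proof}
Extending the field changes neither dimension nor distance, so we may assume that $\F$ contains the $\ell$-th roots of unity. A simple $\F H_n$-module $V$ is then a quotient of a module induced from a one-dimensional module of the additive group. Hence $\dim V\le n$. Since ${\rm Hom}_{\F H_n}(V,\F H_n)\cong V^*$, the algebra $\F H_n$ has at most $|H_n|q^n=2^{O(n)}$ minimal left ideals.

Put $E=C_\ell^{a_n}$. A $G_n$-code decomposes as
$$C=\bigoplus_\lambda C_\lambda\cdot\sum_{x\in E}\lambda(x)x,$$
where $\lambda$ runs over the character group $\hat E$ and the $C_\lambda$ are left ideals of $\F H_n$. If $C$ has rate at least $R$, then at least a proportion $R$ of the $C_\lambda$ are nonzero. So there is a nonzero $y\in\F H_n$ for which $\Omega_0=\{\lambda\mid y\in C_\lambda\}$ has density at least $2^{-O(n)}$ in $\hat E$.

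Fix $j$. We use the argument of Szemer\'edi's cube lemma \cite{Sz}. Let $\Omega\subseteq\hat E$ have density $\alpha\geq2\ell^{j-a_n}$. Since $\sum_\mu\#(\Omega\cap\mu^{-1}\Omega)=(\#\Omega)^2$, there is, outside any given set of at most $\ell^j$ characters, some $\mu$ for which $\Omega\cap\mu^{-1}\Omega$ has density at least $\alpha^2/2$. For large $n$ we can apply this $j$ times starting from $\Omega_0$, because all densities involved are at least $2^{-O(n)}$. We obtain independent characters $\mu_1,\dots,\mu_j$ and a character $\lambda$ with $\lambda\prod_{i\in T}\mu_i\in\Omega_0$ for all $T\subseteq\{1,\dots,j\}$. Therefore
$$y\cdot\sum_{x\in E}\lambda(x)\prod_{i=1}^j\big(1-\mu_i(x)\big)\,x$$
lies in $C$. This word is nonzero and has relative weight at most $(1-1/\ell)^j$. As $j$ is arbitrary, the assertion follows.
\end{proof}

\begin{rmk}{\rm
The Frobenius group $H_n$ has $n$ linear characters, and its other irreducible characters have degree $n$. Hence the characters of degree $n$ of $G_n$, which have defect zero, account for a proportion $1-o(1)$ of $\F G_n$. Moreover $G_n$ has at most $2|G_n|/n^2$ conjugacy classes, and $\log|G_n|=O(a_n)$. The ratio $a_n/n$ may grow arbitrarily slowly, and $n$ may be taken divisible by $p$ or prime to $p$. So, over every field, the bound $\Lambda\log N$ in the Theorem cannot be replaced by a function which is $o(\log N)$. Likewise, $\eta$ in Corollary \ref{classes} a) cannot be replaced by a function tending to infinity.}
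\end{rmk}

If $G$ has a large cyclic subgroup, the logarithm can be dropped. We use the classical fact that a linear recurring sequence of order at most $D$ is determined by $2D$ consecutive terms \cite{Ma}. Let $h_q$ denote the $q$-ary entropy function.

\begin{thm}\label{cyclic}
Suppose that $G$ has a cyclic subgroup $\langle z\rangle$ of index $m$, and that $n_i\geq2$ and $d_i\geq d$ for all $i$. Put $k_i=n_i-1$. If $0<\delta\le1-1/q$ and $\gamma=1/m-2mh_q(\delta)>0$, then the random code $C$ has minimum distance at most $\delta N$ with probability at most $q^{-\gamma d}/(1-q^{-\gamma})$.
\end{thm}

\begin{proof}
An absolutely simple module is a quotient of a module induced from a one-dimensional module of $\langle z\rangle$, so $n_i\le m$. By \eqref{prob}, a word $c\in A$ with $\dim\F Gc=D$ lies in $C$ with probability at most $q^{-D/m}$.

Let $g_1,\dots,g_m$ represent the cosets $\langle z\rangle g$, and let $S$ be the sequence of the $2mD$ elements $z^ag_j$ with $0\le a<2D$. A word $c$ as above satisfies $f(z)c=0$ for a nonzero polynomial $f$ of degree at most $D$. The difference of two such words therefore satisfies a recurrence of order at most $2D$ along each coset. Hence $\pi_S$ is injective on these words.

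If $\wt(c)\le\delta N$, then by averaging some $z^ac$ satisfies $\wt(\pi_S(z^ac))\le2mD\delta$. This translate generates the same left ideal as $c$. So it suffices to exclude from $C$, for each $D\geq d$, a set of at most $q^{2mDh_q(\delta)}$ words. The union bound gives $\sum_{D\geq d}q^{-\gamma D}$.
\end{proof}

\begin{cor}\label{alllengths}
Let $0<\delta\le1-1/q$. The following groups have codes of relative distance greater than $\delta$ and of the stated rate, as their order tends to infinity.
\begin{itemize}
\item[a)] The dihedral groups of order $2M$, for all $M$ prime to $q$, with rate $1/2-o(1)$, provided that $h_q(\delta)<1/8$.
\item[b)] The nonabelian groups $C_\ell\rtimes C_p$ of {\rm\cite{BW}}, for all primes $\ell\equiv1\bmod p$, with rate $1-1/p-o(1)$, provided that $h_q(\delta)<1/(2p^2)$.
\end{itemize}
\end{cor}

\begin{proof}
Here $m=2$ or $m=p$, respectively. The nonlinear characters have degree $m$ and defect zero, and their blocks have total dimension $N-O(1)$. Fix $d$ such that the bound in Theorem \ref{cyclic} is less than $1$. On a module of dimension less than $d$, the element $z$ acts with order at most $q^d$. So the blocks with $d_i<d$ are quotients of the group algebra of $G/\langle z^{(q^d)!}\rangle$, and their total dimension is bounded. We discard them and apply Theorem \ref{cyclic}.
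\end{proof}

\begin{rmk}{\rm
The gain over earlier work lies in the range of groups and, compared with \cite{BW}, in the rate. Our constant $\delta$ in Theorem \ref{main} is small, and we do not improve the distance bounds obtained for particular groups in \cite{BM,BW,FL,St}. Two cases are not covered. One is that of groups with few characters of defect zero. The other is that of groups of order prime to $q\le4$ for which (B) fails, for instance because all their prime divisors are large.}
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BM} L.M.J. Bazzi and S.K. Mitter, Some randomized code constructions from group actions, IEEE Trans. Inform. Theory 52 (2006), 3210--3219.

\bibitem{Be} S.D. Berman, Semisimple cyclic and abelian codes II, Cybernetics 3 (1967), 17--23.

\bibitem{BMS} M. Borello, P. Moree and P. Sol\'e, Asymptotic performance of metacyclic codes, arXiv:1906.07446.

\bibitem{BW} M. Borello and W. Willems, Group codes over fields are asymptotically good, arXiv:1904.10885.

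\bibitem{FL} Y. Fan and L. Lin, Dihedral group codes over finite fields, arXiv:2001.09402.

\bibitem{HS} J. Heintz and C.P. Schnorr, Testing polynomials which are easy to compute, Proc. 12th ACM Symposium on Theory of Computing (1980), 262--272.

\bibitem{KL} T. Kaufman and A. Lubotzky, Edge transitive Ramanujan graphs and symmetric LDPC good codes, Proc. 44th ACM Symposium on Theory of Computing (2012), 359--366.

\bibitem{Ma} J.L. Massey, Shift-register synthesis and BCH decoding, IEEE Trans. Inform. Theory 15 (1969), 122--127.

\bibitem{Na} G. Navarro, Characters and Blocks of Finite Groups, Cambridge University Press, 1998.

\bibitem{St} H. Stichtenoth, Transitive and self-dual codes attaining the Tsfasman--Vl\u{a}du\c{t}--Zink bound, IEEE Trans. Inform. Theory 52 (2006), 2218--2224.

\bibitem{Sz} E. Szemer\'edi, On sets of integers containing no four elements in arithmetic progression, Acta Math. Acad. Sci. Hungar. 20 (1969), 89--104.

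\end{thebibliography}

\end{document}
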